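\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{statement}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bS{\mathbb{S}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\bD{\mathbf{D}}
\newcommand\bG{\mathbf{G}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\oB{\overline{B}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Optimal weights under the exterior cone condition]
{Sharp asymptotics of the Jerison--Kenig exponent and of the range of weights for Poisson's and the heat equations under the exterior cone condition}
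\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to leading order as $\delta\to0$, the optimal range of weights for the Poisson and heat equations with zero Dirichlet data in bounded domains of $\bR^d$, $d\geq4$, with exterior cones of half-angle $\delta$.
For $p>2$, unique solvability in the weighted Sobolev spaces $H^n_{p,\theta}$ holds for $d-3-\gamma<\theta<d-1$, and the largest possible $\gamma$ is
$$
\gamma=\big(1+o(1)\big)\Big(\frac{\log(p-1)}{\log(1/\delta)}+(p-2)\lambda_\delta\Big),
$$
uniformly in $p\geq p_0>2$, where $\lambda_\delta$ is the singular exponent of the circular cone.
In particular, the best exponent in the $W^1_p$-theorem of Jerison and Kenig for domains with Lipschitz constant $L$ is $3+(\log2+o(1))/\log L$ as $L\to\infty$.
Circular cones are not extremal; the bound is reached by self-similar families of thin spikes.
For $d=3$ we obtain the sharp order $1/\log L$.
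\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a non-smooth domain, the scale of spaces in which the Dirichlet problem is well posed depends on the geometry of the boundary.
For a cone or a polyhedron it can be read off from eigenvalues on the sphere.
For a general Lipschitz domain it is known only up to a parameter $\epsilon>0$, which comes from a self-improvement argument.
The subject of this paper is the size of that parameter.

We study the Poisson equation
\begin{equation}\label{pois}
\Delta u-\omega u=f\quad\text{in }\Omega\quad;\quad u|_{\partial\Omega}=0\qquad(\omega\geq0)
\end{equation}
and the heat equation
\begin{equation}\label{heat}
u_t=\Delta u+f\quad\text{in }(0,T)\times\Omega\quad;\quad u(0,\cdot)=u_0,\quad u|_{(0,T)\times\partial\Omega}=0.
\end{equation}
Throughout, $d\geq3$.
For $\delta\in(0,\pi/2)$, let $\cC_d(\delta)$ be the class of bounded domains $\Omega\subset\bR^d$ for which there is $R_\Omega>0$ with the following property: every $\xi\in\partial\Omega$ has a unit vector $e_\xi$ such that
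\begin{equation}\label{cone}
\{x\in B_{R_\Omega}(\xi):(x-\xi)\cdot e_\xi\geq|x-\xi|\cos\delta\}\subset\Omega^c .
\end{equation}
A bounded domain is called \emph{$L$-Lipschitz} if, near each boundary point and in suitable orthonormal coordinates, it is the region above the graph of an $L$-Lipschitz function.
Such a domain belongs to $\cC_d(\delta)$ with $\cot\delta=L$.

\subsection{Historical remarks and aims}\

\vspace{2mm}\noindent
\textbf{Remark on Lipschitz domains.}
Following Dahlberg's work on harmonic measure and Green potentials \cite{D77,D79}, Jerison and Kenig proved:

\begin{thm*}[\cite{JK}]
For each bounded Lipschitz domain $\Omega\subset\bR^d$ there is $\epsilon>0$ such that $\Delta:\mathring W^1_p(\Omega)\to W^{-1}_p(\Omega)$ is an isomorphism for $(3+\epsilon)'<p<3+\epsilon$.
For each $p>3$ this fails in some bounded Lipschitz domain.
\end{thm*}

The exponent $3$ is approached in the complement of a thin three-dimensional cone.
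Let $\lambda_\delta$ denote the degree of the positive homogeneous harmonic function in the complement of a circular cone of half-angle $\delta$ in $\bR^d$ which vanishes on the cone.
When $d=3$ one has $\lambda_\delta\sim1/(2\log(1/\delta))$, and the cone forces $\epsilon\leq(3/2+o(1))/\log(1/\delta)$.
Products with $\bR^{d-3}$ give the same restriction in every dimension.
For domains with conical points and edges we refer to \cite{MR}, and for recent weighted results in rough domains to \cite{BMP}.
We do not know of earlier work which identifies the optimal $\epsilon$ for large Lipschitz constants, or which decides whether the cone is the worst case.

\vspace{2mm}\noindent
\textbf{Remark on weighted spaces.}
The spaces $H^n_{p,\theta}(\Omega)$ of Krylov \cite{Kr} and Lototsky \cite{Lo} allow every $p\in(1,\infty)$, and the geometry then enters through the range of $\theta$.
In a half-space the range is $d-1-p<\theta<d-1$ \cite{Kr}.
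Under Hardy's inequality it contains a neighborhood of $d-2$ \cite{Kim}.
Seo \cite{Seo} (see also \cite{Seo2,Seo3}) obtained explicit ranges by using superharmonic functions as weights.
For $\Omega\in\cC_d(\delta)$, the range in \cite[Corollary 6.6]{Seo} is
\begin{equation}\label{seorange}
d-2-(p-1)\lambda_\delta<\theta<d-2+\lambda_\delta .
\end{equation}
This interval shrinks to a point as $\delta\to0$.
It is pointed out in \cite[Subsection 1.3]{Seo} that \eqref{seorange} does not recover the range of \cite{JK}.

\vspace{2mm}\noindent
\textbf{Objective and approach.}
We aim to replace \eqref{seorange} by the optimal range.
Let $K$ be the region below an $L$-Lipschitz graph, and let $u\geq0$ be a subharmonic function which vanishes on $K$.
We measure $u$ at scale $r$ by
$$
\cE(r)\approx\int(\text{mean of $u$ at scale $r$})^p\,(-\partial_dV_r)\dd x,
\qquad V_r(x)=\frac{\cp\big(K\cap\oB_r(x)\big)}{|B_r|}.
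$$
As a ball moves downward, the part of $K$ seen in it increases.
An inequality for increasing families of potentials, whose sharp constant is $1/(p-1)$ (Theorem \ref{capthm}), then shows that $\cE$ drops by almost the factor $p-1$ whenever $r$ is divided by a fixed multiple of $L$.
Equality in Theorem \ref{capthm} is approached by a sphere which gradually becomes absorbing.
Our examples imitate such a sphere by a cloud of spikes with staggered heights, and repeat the pattern at the tip of every spike.

Several of the underlying ideas are classical.
Sliding a Lipschitz domain in a transversal direction is behind the Rellich identity and Savar\'e's method \cite{Sa}.
That many small obstacles act like a potential equal to their capacity density is the basic fact of homogenization in perforated domains \cite{MK,CM}.
Lipschitz graphs over Cantor sets were used by Ma and Yang \cite{MY} to show that the universal exponents for the fractional Laplacian are optimal.
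No theorem from these four works is needed below.

\subsection{Summary of the main result}

Write $\rho(x)=d(x,\partial\Omega)$.
For $n\geq0$, the norm of $H^n_{p,\theta}(\Omega)$ is given by
$$
\|u\|_{H^n_{p,\theta}}^p=\sum_{k=0}^n\int_\Omega|\rho^kD^ku|^p\rho^{\theta-d}\dd x,
\qquad L_{p,\theta}:=H^0_{p,\theta},
$$
and $H^{-n}_{p,\theta}$ is the dual of $H^n_{p',\theta'}$, where $\theta/p+\theta'/p'=d$.
The space $\cH^{n+2}_{p,\theta}(\Omega,T)$ consists of those $u\in L_p((0,T);H^{n+2}_{p,\theta})$ for which $u_t\in L_p((0,T);H^n_{p,\theta+2p})$ and $u(0)$ lies in the trace space $B^{n+2-2/p}_{p,\theta+2}$.
Its norm is the sum of these three norms; see \cite[Subsection 4.2]{Seo}.

\begin{statement}[$\Omega,p,\theta$]\label{st}
The following hold for all $n\in\bZ$, with $N$ independent of the data, $\omega$ and $T$.
\begin{itemize}
\item[$\mathrm{[Pois]}$] For $\omega\geq0$ and $f\in H^n_{p,\theta+2p}$, equation \eqref{pois} has exactly one solution in $H^{n+2}_{p,\theta}$, and
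$$
\|u\|_{H^{n+2}_{p,\theta}}+\omega\|u\|_{H^n_{p,\theta+2p}}\leq N\|f\|_{H^n_{p,\theta+2p}}.
$$
\item[$\mathrm{[Heat]}$] For $T\in(0,\infty]$, $f\in L_p((0,T);H^n_{p,\theta+2p})$ and $u_0\in B^{n+2-2/p}_{p,\theta+2}$, equation \eqref{heat} has exactly one solution in $\cH^{n+2}_{p,\theta}(\Omega,T)$, and
$$
\|u\|_{\cH^{n+2}_{p,\theta}(\Omega,T)}\leq N\big(\|f\|_{L_p((0,T);H^n_{p,\theta+2p})}+\|u_0\|_{B^{n+2-2/p}_{p,\theta+2}}\big).
$$
\end{itemize}
\end{statement}

\begin{defn}
For $p\geq2$, let $\gamma_d(p,\delta)$ be the supremum of all $\gamma$ such that Statement \ref{st} $(\Omega,p,\theta)$ holds whenever
$$
\Omega\in\cC_d(\delta)\quad\text{and}\quad d-3-\gamma<\theta<d-1 .
$$
\end{defn}

The upper endpoint $d-1$ is that of the half-space, so only the lower endpoint is at issue.

\begin{thm}\label{main}\
\begin{enumerate}
\item For all $d\geq3$, $p\geq2$ and $\delta\in(0,\pi/2)$, we have $\gamma_d(p,\delta)\geq(p-2)\lambda_\delta$.
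In particular, every $\theta\in(d-3,d-1)$ is admissible.
\item Let $d\geq4$ and $p_0>2$. As $\delta\to0$, uniformly in $p\in[p_0,\infty)$,
\begin{equation}\label{formula}
\gamma_d(p,\delta)=\big(1+o(1)\big)\Big(\frac{\log(p-1)}{\log(1/\delta)}+(p-2)\lambda_\delta\Big).
\end{equation}
For fixed $p>2$ this says that $\gamma_d(p,\delta)\log(1/\delta)\to\log(p-1)$.
\item Let $d=3$ and $p>2$. As $\delta\to0$,
$$
\max\Big\{\log(p-1),\frac{p-2}{2}\Big\}-o(1)\leq\gamma_3(p,\delta)\log(1/\delta)\leq\frac p2+o(1).
$$
\end{enumerate}
The upper bounds come from the equation $\Delta u=f$, with $f\in C_c^\infty(\Omega)$, in $(\cot\delta)$-Lipschitz domains.
\end{thm}

For $d\geq4$ we have $\lambda_\delta\lesssim\delta^{d-3}$.
Hence the exponent of the cone, which governs \eqref{seorange}, is visible in \eqref{formula} only when $p$ is at least of order $\delta^{3-d}$.

\subsection{Summary of applications}

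Let $p_d(L)$ be the supremum of all $P$ such that $\Delta:\mathring W^1_p(\Omega)\to W^{-1}_p(\Omega)$ is an isomorphism for every $L$-Lipschitz domain $\Omega\subset\bR^d$ and every $p\in(P',P)$.

\begin{corollary}[The Jerison--Kenig exponent]\label{jk}
If $d\geq4$, then
$$
p_d(L)=3+\frac{\log2+o(1)}{\log L}\qquad\text{as }L\to\infty .
$$
If $d=3$, then $\log2-o(1)\leq(p_3(L)-3)\log L\leq3/2+o(1)$.
Both assertions remain true if $L$-Lipschitz domains are replaced by the class $\cC_d(\delta)$ with $\cot\delta=L$.
Moreover, the isomorphism holds for all $p\in[3/2,3]$, all $\delta$, and all $\Omega\in\cC_d(\delta)$.
\end{corollary}

\begin{corollary}[The case $p<2$]\label{small}
If $\Omega\in\cC_d(\delta)$ and $1<p<2$, then Statement \ref{st} $(\Omega,p,\theta)$ holds for
$$
d-1-p<\theta<d-3+p+(p-1)\gamma_d(p',\delta).
$$
\end{corollary}

\begin{remark}
(1) For fixed $p>2$ and small $\delta$, the worst product of a circular cone with a linear space is the one with a three-dimensional cone.
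It gives the gain $(p/2+o(1))/\log(1/\delta)$.
Since $\log(p-1)<p/2$, these models predict a range which is too large when $d\geq4$.

(2) We do not determine the constant when $d=3$, nor the exact value of $\gamma_d(p,\delta)$ for fixed $\delta$.
The examples of Subsection \ref{cloud} use the fact that the capacity of a thin tube is a power of its radius, and this is false in $\bR^3$.
\end{remark}

\subsection{Plan for the paper and notation}

Section \ref{sec2} contains the inequalities for capacitary potentials.
Section \ref{sec3} derives from them the boundary decay of subharmonic functions, and Section \ref{sec4} turns this decay into solvability.
The examples are built in Section \ref{sec5}, and the results above are assembled in Section \ref{sec6}.

\vspace{2mm}\noindent\textbf{Notation.}
\begin{itemize}
\item $N$ is a positive constant which may change from line to line, $a\lesssim b$ means $a\leq Nb$, and $p'=p/(p-1)$.
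\item Points are written $x=(x',x_d)$, and $\mathbf e=(0,\dots,0,1)$.
We put $B_r=B_r(0)$, and $\avg_E$ is the Lebesgue mean over $E$.
\item $\Gamma(x)=c_d|x|^{2-d}$ is the fundamental solution of $-\Delta$, and $G_\Omega$ is the Green operator of $-\Delta$ in $\Omega$.
\item For a compact set $E$, $\mu_E$ is its equilibrium measure, $\cp(E)=\mu_E(\bR^d)$, and $z_E:=1-\Gamma*\mu_E$.
\end{itemize}
We use the following facts from \cite{La}.
The function $z_E$ is subharmonic, takes values in $[0,1]$, and vanishes quasi-everywhere on $E$.
It decreases when $E$ increases.
If $E_k\downarrow E$, then $\cp(E_k)\to\cp(E)$ and $z_{E_k}\to z_E$ almost everywhere.

\section{Key estimates for capacitary potentials}\label{sec2}

The number $p-1$ in Theorem \ref{main} comes from the following inequality.

\begin{thm}\label{capthm}
Let $p\geq2$, let $S$ be compact, and let $m_1,\dots,m_n$ be bounded nonnegative functions vanishing outside $S$.
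Suppose that $z_j:=1-\Gamma*m_j$ satisfy $z_1\geq\dots\geq z_n\geq z_{n+1}:=0$. Then
\begin{equation}\label{capineq}
\sum_{j=1}^n\int_{\{z_j>0\}}\frac{z_j^p-z_{j+1}^p}{z_j}\,m_j\dd x\leq\frac{\cp(S)}{p-1}.
\end{equation}
\end{thm}

\begin{proof}
Replacing $m_j$ by $(1-t)m_j$ and using Fatou's lemma as $t\downarrow0$, we may assume that $z_n\geq t>0$.
Let $\epsilon>0$.
Mollifying the equilibrium measure of a small closed neighborhood of $S$ gives $0\leq q\in C_c^\infty(\bR^d)$ such that
$$
U:=\Gamma*q\leq1,\qquad U=1\text{ on }S,\qquad\int q\dd x\leq\cp(S)+\epsilon .
$$
By the maximum principle, $\Gamma*m_j\leq(1-t)U$. Put
$$
v_j=1-\frac{\Gamma*m_j}{U}\quad(1\leq j\leq n),\qquad v_{n+1}=0.
$$
These are $C^1$ functions with $1\geq v_1\geq\dots\geq v_n\geq t$, and $v_j=z_j$ on $S$.
Since $Um_j=m_j$,
\begin{equation}\label{veq}
\operatorname{div}(U^2\nabla v_j)=m_j-(1-v_j)Uq .
\end{equation}
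Test \eqref{veq} with $\psi_j=(v_j^p-v_{j+1}^p)/v_j$.
There is no contribution from infinity, because $U^2|\nabla v_j|=O(|x|^{3-2d})$.
The left side of \eqref{capineq} is therefore equal to
\begin{equation}\label{twoterms}
\int\sum_j(1-v_j)\psi_j\,Uq\dd x-\int U^2\sum_j\nabla v_j\cdot\nabla\psi_j\dd x .
\end{equation}
Write $a=v_j$ and $b=v_{j+1}$. By Young's inequality, and then by $b\leq a$ and $p\geq2$,
\begin{align*}
\nabla a\cdot\nabla\psi_j
&=\Big((p-1)a^{p-2}+\frac{b^p}{a^2}\Big)|\nabla a|^2-p\,\frac{b^{p-1}}{a}\nabla a\cdot\nabla b\\
&\geq\Big((p-1)a^{p-2}-\Big(\frac p2-1\Big)\frac{b^p}{a^2}\Big)|\nabla a|^2-\frac p2b^{p-2}|\nabla b|^2\\
&\geq\frac p2\big(a^{p-2}|\nabla a|^2-b^{p-2}|\nabla b|^2\big).
\end{align*}
These lower bounds telescope, so the second sum in \eqref{twoterms} is nonnegative.
Since $(1-\tau)/\tau$ is decreasing,
$$
\sum_j(1-v_j)\psi_j\leq\int_0^1\frac{1-\tau}{\tau}\,p\tau^{p-1}\dd\tau=\frac1{p-1}.
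$$
Letting $\epsilon\to0$ finishes the proof.
\end{proof}

The next lemma says that, after a suitable smoothing, an obstacle absorbs almost as much as a potential equal to its truncated capacity density.

\begin{lemma}\label{smooth}
For $\eta\in(0,1/4)$ there are $t,\kappa\in(0,1)$ and $M\geq16$, depending only on $d$ and $\eta$, such that the kernels
\begin{equation}\label{kernel}
\zeta_r:=(1-t)\frac{1_{B_{(1+t)r}}}{|B_{(1+t)r}|}+t\,\frac{1_{B_{Mr}}}{|B_{Mr}|}
\end{equation}
satisfy, for every compact set $E$, every $x\in\bR^d$ and every $r>0$,
$$
(\mu_E*\zeta_r)(x)\geq(1-\eta)\min\Big\{\frac{\cp(E\cap\oB_r(x))}{|B_r|},\frac{\kappa}{r^2}\Big\}\,(z_E*\zeta_r)(x).
$$
\end{lemma}

\begin{proof}
We may take $x=0$ and $r=1$.
Choose $t\in(0,1/2)$ with $(1-t)(1-2t)(1+t)^{-d}\geq1-\eta$.
By Harnack's inequality, choose $M\geq16$ so that $h\geq(1-t)h(0)$ on $\oB_1$ for every nonnegative harmonic function $h$ in $B_M$.
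Finally choose $\kappa$ with $c_dt^{1-d}|B_M|\kappa\leq t$.

Put $\mu=\mu_E$ and $Z=(z_E*\zeta_1)(0)$.
If $t\mu(B_M)/|B_M|\geq\kappa Z$, the second term of \eqref{kernel} gives the assertion.
Otherwise
$$
\Gamma*(1_{B_M\setminus B_{1+t}}\mu)\leq c_dt^{2-d}\mu(B_M)\leq tZ\quad\text{on }\oB_1 .
$$
The function $h=1-\Gamma*(1_{B_M^c}\mu)$ is harmonic in $B_M$, and $0\leq z_E\leq h$.
Hence $Z\leq h(0)$, and $h\geq(1-t)Z$ on $\oB_1$.
Since $z_E=0$ quasi-everywhere on $E$, we obtain
$$
\Gamma*(1_{B_{1+t}}\mu)\geq(1-2t)Z\quad\text{quasi-everywhere on }E\cap\oB_1 .
$$
Integrate this against the equilibrium measure of $E\cap\oB_1$, whose potential is at most $1$.
We get $\mu(B_{1+t})\geq(1-2t)Z\cp(E\cap\oB_1)$, and now the first term of \eqref{kernel} gives the assertion.
\end{proof}

\begin{corollary}\label{dyn}
Let $\{E_s\}_{s\in\bR}$ be increasing compact sets such that $E_s=\bigcap_{s'>s}E_{s'}$, and $E_s=\emptyset$ for $s$ near $-\infty$.
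With the constants of Lemma \ref{smooth}, put
$$
W_s(y)=\min\big\{\cp(E_s\cap\oB_r(y))/|B_r|,\ \kappa r^{-2}\big\}.
$$
Then for $p\geq2$ and $b\in\bR$,
\begin{equation}\label{dynineq}
\int_{\bR^d}\int_{(-\infty,b]}(z_{E_s}*\zeta_r)(y)^p\dd_sW_s(y)\dd y\leq\frac{\cp(E_b+\oB_{Mr})}{(1-\eta)(p-1)}.
\end{equation}
\end{corollary}

\begin{proof}
Take $s_0<\dots<s_n=b$ with $E_{s_0}=\emptyset$.
Apply Theorem \ref{capthm} with $m_j=\mu_{E_{s_j}}*\zeta_r$, $z_j=z_{E_{s_j}}*\zeta_r$ and $S=E_b+\oB_{Mr}$.
Summation by parts and Lemma \ref{smooth} give
$$
\sum_{j=1}^n(W_{s_j}-W_{s_{j-1}})z_j^p=\sum_{j=1}^nW_{s_j}(z_j^p-z_{j+1}^p)
\leq\frac1{1-\eta}\sum_{j:\,z_j>0}\frac{z_j^p-z_{j+1}^p}{z_j}\,m_j .
$$
Both $W_s(y)$ and $(z_{E_s}*\zeta_r)(y)$ are right-continuous in $s$.
So the sums on the left converge to the inner integral in \eqref{dynineq} as the mesh tends to $0$, and Fatou's lemma applies.
\end{proof}

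\section{Boundary decay of subharmonic functions}\label{sec3}

In this section $L\geq1$, $\varphi:\bR^{d-1}\to\bR$ is $L$-Lipschitz with $|\varphi(0)|\leq4L$, and
$$
K=\{x:x_d\leq\varphi(x')\}.
$$
The essential point of the following theorem is that $A$ does not depend on $L$.

\begin{thm}\label{decay}
Let $q\in(0,1)$ and $A\geq2$ be as in one of the following cases.
\begin{enumerate}
\item $p>2$, $q>1/(p-1)$, and $A=A(d,p,q)$ is sufficiently large.
\item $A=A(d)$ is sufficiently large, $p>A$, and $q=A/p$.
\end{enumerate}
If $0\leq s<3+\log(1/q)/\log(AL)$, then there are $N_0$ and $N$, depending only on $d,p,q,L,s$, such that
$$
\int_{B_1\setminus K}w^p\,d(x,K)^{-s}\dd x\leq N
$$
for every continuous subharmonic function $w:B_{N_0}\to[0,1]$ vanishing on $K\cap B_{N_0}$.
\end{thm}

The proof is given after two lemmas.

\subsection{Comparison of two scales}

Fix $\eta\in(0,1/4)$, and let $M,\kappa,\zeta_r$ be as in Lemma \ref{smooth}. Put
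$$
V_r(x)=\frac{\cp(K\cap\oB_r(x))}{|B_r|},\qquad V_r^\kappa=\min\{V_r,\kappa r^{-2}\}.
$$
The function $s\mapsto V_r(x',-s)$ is nondecreasing and right-continuous.
Also $V_r\lesssim r^{-2}$, and $V_r(x)=0$ when $x_d>\varphi(x')+2Lr$.
We define the nonnegative measures
$$
\overline\sigma_r=-\partial_dV_r,\qquad\sigma_r=-\partial_dV_r^\kappa ,
$$
that is, the Stieltjes measures on vertical lines, integrated with respect to $\mathrm dx'$.

Call a Borel function $F\geq0$ \emph{increasing} if it is nondecreasing in $x_d$.
The superlevel sets of such a function meet each vertical line in an upward ray.
Hence an inequality between the masses of upward rays implies the same inequality between the integrals of $F$.
For instance, $V_r\leq NV_r^\kappa$ gives
\begin{equation}\label{trunc}
\int F\dd\overline\sigma_r\leq N(d,\eta)\int F\dd\sigma_r\quad\text{for increasing }F.
\end{equation}
Moreover, the indicator function of $\{V_r\leq\kappa r^{-2}\}$ is increasing, and $\overline\sigma_r=\sigma_r$ on this set.

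\begin{lemma}\label{twoscale}
Let $p\geq2$ and $R\geq3LMr/\eta$. For $X,x\in\bR^d$ put
$$
E(X)=K\cap\oB_{(1-\eta)R}(X),\qquad Z_R(X,x)=(z_{E(X)}*\zeta_r)(x).
$$
Then for every increasing $F$,
$$
\avg_{y\in B_{(1-2\eta)R}}\int F(x-y)\,Z_R(x-y,x)^p\,\sigma_r(\mathrm dx)\leq\frac{(1-2\eta)^{-d-1}}{p-1}\int F\dd\overline\sigma_R .
$$
\end{lemma}

\begin{proof}
Fix $X'\in\bR^{d-1}$, and put $X_s=(X',-s)$.
The sets
$$
E_s=E(X_s)-X_s=(K-X_s)\cap\oB_{(1-\eta)R}
$$
satisfy the assumptions of Corollary \ref{dyn}.
For $|y|<(1-2\eta)R$ we have
$$
W_s(y)=V_r^\kappa(X_s+y),\qquad(z_{E_s}*\zeta_r)(y)=Z_R(X_s,X_s+y).
$$
Since $\varphi$ is $L$-Lipschitz, $K+\oB_{Mr}-2LMr\mathbf e\subset K$.
As $3LMr\leq\eta R$, it follows that
$$
E(X_b)+\oB_{Mr}-2LMr\mathbf e\subset K\cap\oB_R(X_b).
$$
Thus $\cp(E_b+\oB_{Mr})\leq|B_R|V_R(X_b)$, and \eqref{dynineq} gives, for every $b$,
$$
\int_{B_{(1-2\eta)R}}\int_{(-\infty,b]}Z_R(X_s,X_s+y)^p\dd_sV_r^\kappa(X_s+y)\dd y
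\leq\frac{|B_R|\,V_R(X_b)}{(1-\eta)(p-1)}.
$$
This compares two measures in $s$ on all rays $(-\infty,b]$.
We may therefore integrate the nonincreasing function $s\mapsto F(X_s)$ against both.
Integrating in $X'$ and substituting $x=X_s+y$ completes the proof.
\end{proof}

Put $u_r^*(x)=\sup_{B_{8r}(x)}u$.
Since $M\geq16$, the sub-mean value property gives
\begin{equation}\label{supmean}
u_r^*\leq N(d,\eta)\,u*\zeta_r\quad\text{for subharmonic }u\geq0 .
\end{equation}

\begin{lemma}\label{compare}
Let $u\geq0$ be continuous on $\oB_{8R}(X)$, subharmonic inside, and zero on a compact set $E\subset\oB_R(X)$. Then
$$
u\leq u_R^*(X)\min\big\{2z_E,\ 1-\tfrac12(1-z_E)\big\}\quad\text{in }B_{2R}(X).
$$
\end{lemma}

\begin{proof}
Let $b$ be the maximum of $1-z_E$ on $\partial B_{8R}(X)$. In $B_{2R}(X)$ we have
$$
b\leq c_d(7R)^{2-d}\cp(E)\leq\tfrac12c_d(3R)^{2-d}\cp(E)\leq\tfrac12(1-z_E)\leq\tfrac12 .
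$$
The maximum principle in $B_{8R}(X)\setminus E$ shows that $u\leq u_R^*(X)z_E/(1-b)$ and that $u\leq u_R^*(X)(z_E+b)$.
\end{proof}

\subsection{Proof of Theorem \ref{decay}}

In case (1), fix $\eta$ so small that
\begin{equation}\label{etachoice}
q_0:=\frac{(1+\eta)^p(1-2\eta)^{-d-2}}{p-1}<q .
\end{equation}
In case (2), take $\eta=1/8$.

\vspace{1mm}
\textbf{Step 1. Reduction to an increasing function.}
Put $D=M+4$, $H=L(D+4)$ and $N_0=D+H+2$.
We work in the cylinder $\{|x'|<D\}$, where $|\varphi|\leq H$.
Set $w=0$ on the part of this cylinder where $x_d\leq-H$, and define
$$
u(x)=\max\Big\{\sup_{t\geq0}w(x-t\mathbf e),\ x_d-H\Big\}\quad\text{for }x_d<H+2,
$$
and $u(x)=x_d-H$ for $x_d>H+1$.
Then $u$ is continuous, subharmonic and increasing in the cylinder.
It vanishes on $K$, it majorizes $w$ for $x_d<H+2$, and $u\leq\max\{1,x_d\}$.
For $0<r\leq1$ put $u_r=u*\zeta_r$ and
$$
\cE(r)=\int_{|x'|<1+2r}u_r^p\dd\sigma_r\ \text{ in case (1)},\qquad
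\cE(r)=\int_{|x'|<1+2r}(u_r^*)^p\dd\sigma_r\ \text{ in case (2)}.
$$
In Steps 2 and 3 we prove that
\begin{equation}\label{recursion}
\text{for each $r\leq1/(AL)$ there is $R\in[2r,ALr]$ with }\ \cE(r)\leq q\,\cE(R).
\end{equation}
If $|x'|<1+2r$, $|y|<R$ and $R\geq2r$, then $|x'-y'|<1+2R$.
So in each application of Lemma \ref{twoscale} below, $F(X)$ is understood to include the factor $1_{\{|X'|<1+2R\}}$.

\vspace{1mm}
\textbf{Step 2. Proof of \eqref{recursion} in case (1).}
Let $\Lambda\geq4$ and $n\geq1$ be chosen below, independently of $L$. Put
$$
R_i=3LMr\Lambda^i/\eta\quad(0\leq i\leq n+1),\qquad A\geq3M\Lambda^{n+1}/\eta,
\qquad h_i(x)=\sup_{B_{R_i}(x)}u .
$$
Only points with $u_r(x)>0$ contribute to $\cE(r)$, and for these $h_0(x)\geq u_r(x)>0$.
Call $i\in\{1,\dots,n\}$ \emph{good for $x$} if $h_{i+1}(x)\leq(1+1/\Lambda)h_{i-1}(x)$.
Let $\mathcal G$ be the set of contributing points with at least $(1-\eta)n$ good indices, and let $\mathcal B$ be the set of the remaining ones.

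\vspace{1mm}
\textbf{Step 2.1.}
We claim the following, for $\Lambda=\Lambda(d,\eta)$ large.
If $i$ is good for $x$, $R=R_i$ and $|x-X|<(1-2\eta)R$, then
\begin{equation}\label{good}
V_R(X)\leq\kappa R^{-2}\quad\text{and}\quad u_r(x)\leq(1+\eta)\,u_R(X)\,Z_R(X,x).
\end{equation}
Put $h=h_{i+1}(x)$; the constants $N$ in this step depend only on $d$.
The sub-mean value property gives $h_{i-1}(x)\leq(1-\frac1{2\Lambda})^{-d}\avg_{B_{2R}(x)}u$.
Hence the nonnegative function $h-u$ has mean at most $Nh/\Lambda$ on $B_{2R}(x)$, and this ball contains $B_R(X)$.
Since means of $u$ over concentric balls increase with the radius,
\begin{equation}\label{g1}
u_R(X)\geq\avg_{B_R(X)}u\geq(1-N/\Lambda)h .
\end{equation}
Let $E\subset K\cap\oB_R(X)$ be compact.
On $\partial B_{(\Lambda-1)R}(X)$ we have $u\leq h$ and $z_E\geq1-(\Lambda-1)^{2-d}$.
By the maximum principle,
\begin{equation}\label{g2}
u\leq(1+N/\Lambda)\,h\,z_E\quad\text{in }B_R(X).
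\end{equation}
First take $E=K\cap\oB_R(X)$.
Since $z_E\leq1-c_d(2R)^{2-d}\cp(E)$ in $B_R(X)$, \eqref{g1} and \eqref{g2} give $\cp(E)\leq NR^{d-2}/\Lambda$.
This is the first part of \eqref{good}.
Next take $E=E(X)$.
As $B_{Mr}(x)\subset B_R(X)$, we may convolve \eqref{g2} with $\zeta_r$ at $x$.
Together with \eqref{g1}, this gives the second part.

Let $F_i=u_{R_i}^p1_{\{V_{R_i}\leq\kappa R_i^{-2}\}}$, which is increasing.
By \eqref{good}, for $x\in\mathcal G$,
$$
u_r(x)^p\leq\frac{(1+\eta)^p}{(1-\eta)n}\sum_{i=1}^n\ \avg_{y\in B_{(1-2\eta)R_i}}F_i(x-y)Z_{R_i}(x-y,x)^p .
$$
Also $\int F_i\dd\overline\sigma_{R_i}\leq\cE(R_i)$.
Lemma \ref{twoscale} and \eqref{etachoice} now yield
\begin{equation}\label{goodpart}
\int_{\mathcal G}u_r^p\dd\sigma_r\leq q_0\max_{1\leq i\leq n}\cE(R_i).
\end{equation}

\vspace{1mm}
\textbf{Step 2.2.}
For $x\in\mathcal B$,
$$
(1+1/\Lambda)^{\eta n}\leq\prod_{i=1}^n\frac{h_{i+1}(x)}{h_{i-1}(x)}\leq\Big(\frac{h_{n+1}(x)}{h_0(x)}\Big)^2 .
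$$
Thus $u_r(x)\leq\beta h_{n+1}(x)$, where $\beta=(1+1/\Lambda)^{-\eta n/2}$.
Let $R=R_{n+1}$ and $|x-X|<(1-2\eta)R$.
Then $h_{n+1}(x)\leq u_R^*(X)$, and Lemma \ref{compare} gives $u_r(x)\leq2u_R^*(X)Z_R(X,x)$. Therefore
$$
u_r(x)^p\leq4\beta^{p-2}\,u_R^*(X)^p\,Z_R(X,x)^2 .
$$
Apply Lemma \ref{twoscale} with exponent $2$ and $F=(u_R^*)^p$, followed by \eqref{trunc} and \eqref{supmean}:
\begin{equation}\label{badpart}
\int_{\mathcal B}u_r^p\dd\sigma_r\leq N(d,p,\eta)\,\beta^{p-2}\,\cE(R_{n+1}).
\end{equation}
Since $p>2$, we can choose $n$ with $N\beta^{p-2}\leq q-q_0$.
Then \eqref{goodpart} and \eqref{badpart} prove \eqref{recursion}.

\vspace{1mm}
\textbf{Step 3. Proof of \eqref{recursion} in case (2).}
Here all constants depend only on $d$.
Let $R=24LMr$ and $|x-X|<3R/4$, and write $z=z_{E(X)}$, $Z=Z_R(X,x)$.
For $\xi\in B_{8r}(x)$, \eqref{supmean} gives $z(\xi)\leq NZ$.
Since $1-z$ is nonnegative and superharmonic,
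$$
1-z(\xi)\geq\avg_{B_{2Mr}(\xi)}(1-z)\geq N^{-1}(1-Z).
$$
By Lemma \ref{compare} there is $N_1\geq2$ such that
$$
u_r^*(x)\leq u_R^*(X)\min\{N_1Z,\ 1-(1-Z)/N_1\}\leq u_R^*(X)\,Z^{c},\qquad c=N_1^{-3}.
$$
Indeed, $N_1Z\leq Z^{1/2}\leq Z^c$ if $Z\leq N_1^{-2}$, while otherwise $Z^c\geq1+c\log Z\geq1-cN_1^2(1-Z)$.
If $cp\geq2$, then Lemma \ref{twoscale} with exponent $cp$, together with \eqref{trunc}, gives $\cE(r)\leq(N/p)\,\cE(R)$.
This is \eqref{recursion} for $A\geq\max\{N,24M,2/c\}$.

\vspace{1mm}
\textbf{Step 4. Iteration.}
Constants may now depend on $L$.
Put $\gamma=\log(1/q)/\log(AL)$.
By \eqref{recursion}, $r^{-\gamma}\cE(r)\leq R^{-\gamma}\cE(R)$.
After finitely many such steps the scale lies in $[1/(AL),1]$, where $\cE\leq N$.
Hence $\cE(r)\leq Nr^\gamma$ for all $r\leq1$.

The set $K$ contains a cone with vertex $(x',\varphi(x'))$, so $V_r^\kappa(x',\varphi(x'))\gtrsim r^{-2}$.
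This number is the mass which the Stieltjes measure gives to the ray $x_d\geq\varphi(x')$.
On that ray, $u_r\gtrsim u_r^*\geq w(x',\varphi(x')+r)$. Consequently
$$
\int_{|x'|<1}w(x',\varphi(x')+r)^p\dd x'\lesssim r^2\cE(r)\lesssim r^{2+\gamma}\qquad(0<r\leq1).
$$
Since $d(x,K)\geq(x_d-\varphi(x'))/(2L)$ and $s<3+\gamma$, integration in $r$ proves the theorem. \qed

\section{Solvability of the Poisson and heat equations}\label{sec4}

Throughout this section $\Omega\in\cC_d(\delta)$ and $1<p<\infty$.

\begin{defn}
Property $\bD(p,s)$ holds if there is $N$ such that
$$
\int_{\Omega\cap B_r(\xi)}w^p\rho^{-s}\dd x\leq Nr^{d-s}\sup_{B_{2r}(\xi)}w^p
$$
whenever $\xi\in\partial\Omega$, $0<r\leq\operatorname{diam}\Omega$, and $w\geq0$ is continuous and subharmonic in $B_{2r}(\xi)$ and vanishes outside $\Omega$.
Property $\bG(p,s)$ holds if there is $N$ such that
$$
\int_\Omega(G_\Omega f)^p\rho^{-s}\dd x\leq N\int_\Omega f^p\rho^{2p-s}\dd x\quad\text{for all measurable }f\geq0 .
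$$
\end{defn}

Since the Green function is symmetric,
\begin{equation}\label{dual}
\bG(p,s)\quad\Longleftrightarrow\quad\bG\Big(p',\frac{2p-s}{p-1}\Big).
\end{equation}
We collect what we need from \cite{Seo}, with the numbering of its first arXiv version.

\begin{prop}[\cite{Seo}]\label{known}\
\begin{enumerate}
\item $\bG(p,2)$ and Statement \ref{st} $(\Omega,p,d-2)$ hold \emph{(Lemma 2.12, Remark 2.13, Corollary 6.6)}.
\item For $\xi\in\partial\Omega$, the harmonic measure of $\Omega\cap\partial B_r(\xi)$ in $\Omega\cap B_r(\xi)$ at $x$ is at most $N(|x-\xi|/r)^{\lambda_\delta}$ \emph{(Theorem 6.5)}.
\item For every $\theta$, distributional solutions satisfy the estimates of Statement \ref{st} with $n=0$, once $N\|u\|_{L_{p,\theta}}$, respectively $N\|u\|_{L_p((0,T);L_{p,\theta})}$, is added to the right side \emph{(Lemmas 3.22, 4.15)}.
If Statement \ref{st} holds for $n=0$, then it holds for all $n$ \emph{(Lemmas 3.23, 4.16)}.
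\item $C_c^\infty(\Omega)$ is dense in $H^n_{p,\theta}$ \emph{(Lemma 3.12)}.
Each $u_0\in B^{2-2/p}_{p,\theta+2}$ is the initial value of an element of $\cH^2_{p,\theta}(\Omega,\infty)$ of comparable norm \emph{(Remark 4.8)}.
\item $\mathring W^1_p(\Omega)=H^1_{p,d-p}$ and $W_p^{-1}(\Omega)=H^{-1}_{p,d+p}$ \emph{(Remark 1.11)}.
\end{enumerate}
\end{prop}

\begin{lemma}\label{Dlemma}\
\begin{enumerate}
\item $\bD(p,s)$ holds for all $p,s$ as in Theorem \ref{decay}, with $L=\cot(\delta/2)$.
\item $\bD(p,s)$ holds for $1<p\leq2$ and $0\leq s<p+1$.
\item If $p\geq p_1$, then $\bD(p_1,s)$ implies $\bD(p,s')$ for all $s'\leq s+(p-p_1)\lambda_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that the conclusion of Theorem \ref{decay} also holds for the exponents in (2).
Choose $p_1>2$ with $s<1+2p/p_1$.
Theorem \ref{decay}(1) applies to the pair $(p_1,3)$.
Now use H\"older's inequality, and the fact that $d(x,K)^{-a}$ is integrable on $B_1\setminus K$ for
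$a=(s-3p/p_1)/(1-p/p_1)<1$.

We now prove (1) and (2) together.
For small $c>0$, the set $\{x\in\Omega\cap B_r(\xi):\rho(x)<cr/2\}$ is covered by $N(d,c)$ balls of radius $cr$ centered on $\partial\Omega\cap B_{3r/2}(\xi)$.
The estimate on the rest of $\Omega\cap B_r(\xi)$ is trivial.
After translation and dilation, it therefore suffices to bound $\int_{\Omega\cap B_1}w^p\rho^{-s}$ when $0\in\partial\Omega$, $R_\Omega>N_0+2$, and $w:B_{N_0}\to[0,1]$.

Choose finitely many unit vectors $v_i$ such that each unit vector makes an angle at most $\delta/2$ with one of them.
Let $P_i$ be the set of those $\xi\in\partial\Omega\cap\oB_2$ for which $e_\xi$ is within this angle of $v_i$.
For $P_i\neq\emptyset$, let $K_i$ be the closure of the union of the infinite cones with vertices in $P_i$, axis $v_i$ and half-angle $\delta/2$.
By \eqref{cone}, $K_i\cap B_{N_0}\subset\Omega^c$.
In coordinates with $v_i=-\mathbf e$, $K_i$ is the region below the graph of an $L$-Lipschitz function $\varphi$.
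It meets $\oB_2$ and does not contain $B_1$, so $|\varphi(0)|\leq4L$.
A boundary point nearest to $x\in\Omega\cap B_1$ lies in some $P_i$.
Hence $\rho(x)^{-s}\leq\sum_id(x,K_i)^{-s}$, and we apply the estimate for graphs to each $K_i$.

(3) By Proposition \ref{known}(2) and the maximum principle, $w\lesssim(\rho/r)^{\lambda_\delta}\sup_{B_{2r}(\xi)}w$ in $\Omega\cap B_r(\xi)$.
Apply this to the factor $w^{p-p_1}$, and note that $\rho\leq r$ there.
\end{proof}

\begin{lemma}\label{DG}
If $\bD(p,s_1)$ holds, then $\bG(p,s)$ holds for $2<s<s_1$.
\end{lemma}

\begin{proof}
We may assume that $f\geq0$ is bounded and compactly supported.
Put $\Omega_k=\{x\in\Omega:2^{-k}\leq\rho<2^{-k+1}\}$ and $u_k=G_\Omega(f1_{\Omega_k})$, extended by zero.
Let $r=2^{-k-3}$.
For every $\xi\in\partial\Omega$, $u_k$ is continuous and subharmonic in $B_{4r}(\xi)$.
By $\bD(p,s_1)$ and the sub-mean value property,
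$$
\int_{\Omega\cap B_r(\xi)}u_k^p\rho^{-s_1}\dd x\lesssim r^{-s_1}\int_{B_{4r}(\xi)}u_k^p\dd x\lesssim r^{2-s_1}\int_{\Omega\cap B_{4r}(\xi)}u_k^p\rho^{-2}\dd x .
$$
Sum over a cover of $\{\rho<r/2\}$ with bounded overlap, and use $\rho^{-s_1}\lesssim r^{2-s_1}\rho^{-2}$ elsewhere.
Together with $\bG(p,2)$, this gives
$$
\int_\Omega u_k^p\rho^{-a}\dd x\lesssim\int_{\Omega_k}f^p\rho^{2p-a}\dd x\qquad\text{for }a=2\text{ and }a=s_1 .
$$
Take $a=2$ if $j\leq k$, and $a=s_1$ if $j>k$.
With $c=\min\{s-2,s_1-s\}$ we obtain
$$
\int_{\Omega_j}u_k^p\rho^{-s}\dd x\lesssim2^{-c|j-k|}\int_{\Omega_k}f^p\rho^{2p-s}\dd x .
$$
Minkowski's inequality and Young's inequality for sequences complete the proof.
\end{proof}

\begin{lemma}\label{GS}
$\bG(p,s)$ implies Statement \ref{st} $(\Omega,p,d-s)$. For $s\geq2$ the converse is also true.
\end{lemma}

\begin{proof}
Put $\theta=d-s$. By Proposition \ref{known}(3) it suffices to take $n=0$.

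For $f\in C_c^\infty(\Omega)$, the variational solution of \eqref{pois} satisfies $|u|\leq G_\Omega|f|$.
Hence $\|u\|_{L_{p,\theta}}\lesssim\|f\|_{L_{p,\theta+2p}}$, and Proposition \ref{known}(3) gives the full estimate.
Existence for general $f$ follows by density.
Every $u\in C_c^\infty(\Omega)$ is the variational solution for its own right side.
So by density the estimate holds for all $u\in H^2_{p,\theta}$, which proves uniqueness.

For \eqref{heat}, Proposition \ref{known}(4) allows us to assume $u_0=0$.
For $f\in C_c^\infty((0,\infty)\times\Omega)$, define $u$ by Duhamel's formula.
The Dirichlet heat kernel is nonnegative, and its integral in time is the Green function.
Thus Minkowski's inequality gives
$$
\|u(\cdot,x)\|_{L_p(0,T)}\leq(G_\Omega\widetilde f)(x),\qquad\widetilde f(y):=\|f(\cdot,y)\|_{L_p(0,T)} .
$$
The estimate and existence follow as before.
So does uniqueness, because $C_c^\infty((0,\infty)\times\Omega)$ is dense in $\{u\in\cH^2_{p,\theta}(\Omega,T):u(0)=0\}$.
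This density is obtained by cutting off as in \cite[Proposition 4.9]{Seo}, extending by zero to $t<0$, translating in time, and mollifying.

Conversely, let $s\geq2$ and $f\in C_c^\infty(\Omega)$.
As $\Omega$ is bounded, $H^2_{p,d-s}\subset H^2_{p,d-2}$.
The latter space contains $G_\Omega f$, and uniqueness holds in it.
So the solution of $\Delta u=f$ in $H^2_{p,d-s}$ is $-G_\Omega f$, and its estimate gives $\bG(p,s)$.
\end{proof}

\section{Extremal domains}\label{sec5}

Let $L\geq2$.
We say that $(p,s)$ \emph{fails for $L$} if there are an $L$-Lipschitz domain $\Omega\subset\bR^d$ and $0\leq f\in C_c^\infty(\Omega)$ such that
$$
\int_\Omega(G_\Omega f)^p\rho^{-s}\dd x=\infty .
$$
For $p,s\geq2$ and $\cot\delta=L$, Lemma \ref{GS} then gives $\gamma_d(p,\delta)\leq s-3$.
Since $G_\Omega f$ is bounded, failure persists when $p$ is decreased.

\begin{remark}\label{local}
It is enough to give local examples.
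Let $K$ be the region below the graph of an $L$-Lipschitz function $\varphi$, and let $Q$ be compact.
Suppose that, in a neighborhood of $Q$, a continuous function $u$ vanishes on $K$ and is positive and harmonic off $K$.
If $\int_{Q\setminus K}u^pd(x,K)^{-s}\dd x=\infty$, then $(p,s)$ fails for $L$.

Indeed, replace $\varphi$ by $\max\{-\chi,\min\{\varphi,\chi\}\}$, where $\chi=L(N-|x'|)_+$ and $N$ is large.
Let $\Omega$ be the part of a much larger ball, centered at $0$, which lies above the new graph.
This is an $L$-Lipschitz domain which agrees with $K^c$ near $Q$.
Take $f\not\equiv0$ supported away from $Q$.
By the boundary Harnack principle \cite{D77,Wu}, positive harmonic functions which vanish on an open piece of a Lipschitz boundary are comparable near each point of that piece.
Hence $G_\Omega f\gtrsim u$ on $Q\setminus K$.
\end{remark}

Applying this to the homogeneous harmonic function outside the circular cone, we see that
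\begin{equation}\label{conefail}
(p,\ d+p\lambda_\delta)\text{ fails for }L=\cot\delta .
\end{equation}

\subsection{Self-similar clouds of spikes}\label{cloud}

\begin{thm}\label{example}
Let $d\geq4$, $p>2$ and $\epsilon>0$. For all sufficiently large $L$, the pair
$$
\Big(p,\ 3+\frac{\log(p-1)+\epsilon}{\log L}\Big)
$$
fails for $L$.
\end{thm}

\begin{proof}
By Remark \ref{local} it suffices to find a local example in $\bR^4$, since we can add variables on which nothing depends.
Write $x=(x',x_4)\in\bR^3\times\bR$.

\vspace{1mm}
\textbf{Step 1. Parameters independent of $L$.}
Choose $\Theta>0$, and then $0<\eta<1/(12(1+\Theta))$, such that
\begin{equation}\label{Ichoice}
I:=\int_0^\Theta\Big(\frac1{1+v}-6\eta\Big)^p\dd v>\frac{e^{-\epsilon/2}}{p-1}.
\end{equation}
The function $\Gamma_0(x)=1/(\pi|x|^2)$ is superharmonic in $\bR^4$, and $\int_\bR\Gamma_0(x',t)\dd t=1/|x'|$.
Let $\nu$ be the normalized surface measure on $\bS^2$.
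For $y\in\bS^2$, the kernel $k(t)=\int\Gamma_0(y-\widetilde y,t)\,\nu(\mathrm d\widetilde y)$ does not depend on $y$, and $\int_\bR k=1$. Put
$$
v(t)=\min\{\Theta,(-t)_+/T\},\qquad g=\frac1{1+v},\qquad\text{so that }\ vg=1-g .
$$
Since $g$ is bounded and $(1/T)$-Lipschitz, we can fix $T$ so large that
\begin{equation}\label{slow}
|k*(1-g)-(1-g)|\leq\eta\quad\text{on }\bR .
\end{equation}
Let $\psi(x)=(1-2/|x'|)_+$, and let $h$ be the Poisson integral of $1-\psi$ in $B_R$.
The mean of $1-\psi$ on $\partial B_R$ is $O(1/R)$.
So we can fix $R\geq4(\Theta T+2)$ such that $0\leq h\leq\eta$ in $B_{R/2}$.

\vspace{1mm}
\textbf{Step 2. The graph.}
Put $a=2R/(\eta L)$ and $J=\lfloor\Theta/a\rfloor$.
Below, limits and $o(1)$ refer to $L\to\infty$, and constants may depend on the parameters of Step 1.
Choose points $(y_j,t_j)\in\bS^2\times[-\Theta T,0]$, $1\leq j\leq J$, such that
\begin{equation}\label{points}
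|y_i-y_j|\gtrsim\sqrt a\quad(i\neq j),\qquad
a\sum_j\delta_{(y_j,t_j)}\rightharpoonup\nu\otimes T^{-1}1_{[-\Theta T,0]}\dd t .
\end{equation}
To do this, cut $\bS^2$ along parallels and meridians into $J$ cells of equal area and diameter $\lesssim J^{-1/2}$, each containing a cap of radius $\gtrsim J^{-1/2}$.
Let $y_j$ be the centers of these caps.
Group them into clusters whose diameters tend to $0$ and whose cardinalities tend to $\infty$, and space the heights $t_j$ equally within each cluster.

Let $S_j(x)=(y_j,t_j)+ax$, and let $F$ be the nonempty compact set with $F=\bigcup_jS_jF$.
It lies in $\{|x'|\leq1/(1-a),\ x_4\leq0\}$. Define
$$
K=F+\{x:x_4\leq-L|x'|\}.
$$
Then $K$ is the region below an $L$-Lipschitz graph, and $K=\bigcup_jS_jK$.
For large $L$ we have $a/(1-a)+R/L\leq(1+\eta)a$, and hence
\begin{equation}\label{tube}
S_jK\cap\oB_R\subset\{x:|x'-y_j|\leq(1+\eta)a,\ x_4\leq t_j\}.
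\end{equation}
By \eqref{points} and \eqref{tube}, the balls $S_j\oB_R$ are disjoint subsets of $B_{R/2}$, and $S_j\oB_R$ does not meet $S_iK$ for $i\neq j$. Thus
\begin{equation}\label{invariant}
S_j(B_R\setminus K)\subset B_R\setminus K .
\end{equation}

\vspace{1mm}
\textbf{Step 3. A barrier.}
Define the superharmonic functions
$$
P_j(x)=a\int_{-\infty}^{t_j+\sqrt a}\Gamma_0(x'-y_j,x_4-t)\,g(t)\dd t,\qquad P=\sum_jP_j .
$$
Let $x\in\oB_R$ satisfy $0<|x'-y_j|\leq Ra$ and $x_4\leq t_j+Ra$.
We claim that, uniformly in $j$ and $x$,
\begin{equation}\label{asym}
P_j(x)=\frac{a}{|x'-y_j|}\big(g(x_4)+o(1)\big),\qquad
\sum_{i\neq j}P_i(x)=k*(1-g)(x_4)+o(1).
\end{equation}
For the first formula, note that $r\Gamma_0(x'-y_j,\cdot)$, with $r=|x'-y_j|$, is the Poisson kernel of a half-plane at height $r\leq Ra$.
Its mass outside $[-\sqrt a/2,\sqrt a/2]$ tends to $0$, and $g$ is Lipschitz.

For the second, \eqref{points} shows that the measures $a\sum_i\delta_{y_i}\otimes1_{\{t\leq t_i+\sqrt a\}}g\dd t$ converge vaguely to $\nu\otimes(1-g)\dd t$.
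Let $b>0$ be small.
By the separation in \eqref{points}, the indices $i\neq j$ with $|y_i-y_j|\leq b$ contribute at most $\sum2a/|y_i-y_j|\lesssim b$.
The range $|t|\geq1/b$ also contributes $\lesssim b$.
The same two bounds hold for the limit measure.
Away from these regions the kernels form an equicontinuous family, so their integrals converge uniformly.
Letting $b\to0$ proves \eqref{asym}.

Put $W=1-3\eta-h-P$.
This function is subharmonic in $B_R$ and upper semicontinuous on $\oB_R$, and $W\leq\psi$ on $\partial B_R$.
By \eqref{slow}, \eqref{tube} and \eqref{asym}, on $K\cap\oB_R$ we have
$$
P\geq1-g(x_4)-\eta+\frac{g(x_4)}{1+\eta}-o(1)\geq1-3\eta .
$$
(On the axes of the tubes, $P=\infty$.)
Hence $W\leq0$ on $K\cap\oB_R$.

Now let $x\in S_j\oB_R$ with $\alpha:=a/|x'-y_j|\leq1/2$, and put $g_j=g(t_j)$.
Then $P(x)\leq1-g_j+\eta+g_j\alpha+o(1)$.
Since $g_j\geq12\eta$,
\begin{equation}\label{Wlower}
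W(x)\geq g_j(1-\alpha)-6\eta\geq(g_j-6\eta)(1-2\alpha)=(g_j-6\eta)\,\psi(S_j^{-1}x).
\end{equation}

\vspace{1mm}
\textbf{Step 4. Iteration.}
Let $u\geq0$ be continuous on $\oB_R$ and harmonic in $B_R\setminus K$, with $u\geq\psi$.
The maximum principle gives $u\geq W$.
By \eqref{Wlower}, and because $\psi(S_j^{-1}x)=0$ when $\alpha>1/2$,
$$
u\circ S_j\geq(g_j-6\eta)\,\psi\quad\text{on }\oB_R .
$$
By \eqref{invariant}, $u\circ S_j$ is again harmonic in $B_R\setminus K$. Induction yields
\begin{equation}\label{words}
u\circ S_{j_1}\circ\dots\circ S_{j_n}\geq\prod_{i=1}^n(g_{j_i}-6\eta)\cdot\psi\quad\text{on }\oB_R .
\end{equation}

Take for $u$ a multiple of the solution of the Dirichlet problem in $B_{2R}\setminus K$ with boundary values $d(\cdot,K)$, extended by zero to $K$.
It is positive on the compact set $\oB_R\cap\{|x'|\geq2\}$, so the multiple can be chosen with $u\geq\psi$ on $\oB_R$.
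On the unit ball $B'$ centered at $(4,0,0,0)$ we have $\psi\geq1/3$.
For fixed $n$, the balls $S_{j_1}\cdots S_{j_n}B'$ are disjoint subsets of $B_R\setminus K$ of radius $a^n$, and $d(x,K)\leq2Ra^n$ on them.
By \eqref{words}, for $s\geq0$,
$$
\int_{B_R\setminus K}u^pd(x,K)^{-s}\dd x\gtrsim\Big(a^{3-s}\cdot a\sum_j(g_j-6\eta)^p\Big)^n\quad\text{for all }n .
$$
By \eqref{points}, $a\sum_j(g_j-6\eta)^p\to I$.
For the value of $s$ in the theorem, $a^{3-s}\to(p-1)e^\epsilon$.
So by \eqref{Ichoice} the quantity in parentheses exceeds $1$ for large $L$, and the integral is infinite.
\end{proof}

\subsection{Large exponents}

When $p$ is allowed to grow with $L$, constant factors no longer matter, and spikes of equal height suffice.

\begin{thm}\label{largep}
Let $d\geq4$.
There is $N_2=N_2(d)$ with the following property.
If $p\geq N_2$ and $P:=p\log p\leq L^{d-3}$, then $\big(p,\ 3+(\log P+N_2)/\log L\big)$ fails for $L$.
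\end{thm}

\begin{proof}
Constants depend only on $d$ unless stated otherwise.
Put $k=\lceil(L^{d-3}/P)^{1/(d-1)}\rceil$ and $J=k^{d-1}$.
Then $k\leq L$ and $L^{d-3}/P\leq J\lesssim L^{d-3}/P$.
Let $F\subset[0,1]^{d-1}$ be the self-similar set of the $J$ maps $x'\mapsto i/k+x'/L$, where $i\in\{0,\dots,k-1\}^{d-1}$.
It is covered by $J^n$ non-overlapping cubes of generation $n$, of side $L^{-n}$.
Put $K=\{x:x_d\leq-L\,d(x',F)\}$.

\vspace{1mm}
\textbf{Step 1. Capacities.}
Fix $\xi\in F\times\{0\}$, and put $c(t)=t^{2-d}\cp(K\cap\oB_t(\xi))$.
Let $t=\tau L^{-n}$, where $n\geq0$ and $1/L<\tau\leq1$.
Every point of $K\cap\oB_t(\xi)$ satisfies $d(x',F)\leq t/L$.
By subadditivity, a cylinder of length $t$ and radius $b\lesssim t$ has capacity $\lesssim tb^{d-3}$.
Covering by cylinders over the cubes of generation $n+1$ gives
$$
c(t)\lesssim(1+k\tau)^{d-1}(L\tau)^{3-d}.
$$
Covering by cylinders of radius $Nt/L$ over the cubes of generation $n+2$ gives, for $\tau\leq1/k$, the bound $c(t)\lesssim JL^{3-d}\lesssim1/P$. Together,
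$$
c(t)\lesssim\min\{(L\tau)^{3-d},1/P\}+\tau^2/P .
$$
In particular $c(t)\lesssim1/P$ for all $t\leq1$, and
\begin{equation}\label{sumc}
\sum_{j:\ L^{-n-1}<2^{-j}\leq L^{-n}}c(2^{-j})\lesssim\frac{\log P}{P}\lesssim\frac1p .
\end{equation}
In the same way, $E:=K\cap\oB_{2d}$ has capacity $\lesssim1/P$.

\vspace{1mm}
\textbf{Step 2. A lower bound for $z_E$.}
Let $m_j$ be the mean of $z_E$ on $\partial B_{2^{-j}}(\xi)$.
For large $p$ we have $1\geq m_0\geq m_1\geq m_2\geq1/2$.
Let $j\geq2$ and $t=2^{-j}$.
Since $z_E\geq0$, the Riesz decomposition shows that the Green potential of $\mu_E$ in $B_{2t}(\xi)$ is at most $\sup_{\oB_{2t}(\xi)}z_E\lesssim m_{j-2}$.
On $\oB_t(\xi)\times\oB_t(\xi)$, the Green function of this ball is comparable to $\Gamma$.
Hence $\mu_E(\oB_t(\xi))\lesssim m_{j-2}\cp(K\cap\oB_t(\xi))$, and
$$
m_j-m_{j+1}\lesssim t^{2-d}\mu_E(\oB_t(\xi))\lesssim c(2^{-j})\,m_{j-2}.
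$$
For large $p$, induction on $j$ gives $m_{j-2}\leq4m_j$ and $m_{j+1}\geq(1-Nc(2^{-j}))m_j\geq m_j/2$.
By \eqref{sumc}, $m_j^p\geq2^{-p}e^{-N(n+1)}$ whenever $2^{-j}\geq L^{-n}/4$.

By Jensen's inequality, the mean of $z_E^p$ over $B_{L^{-n}}(\xi)$ is therefore at least $c(d,p)e^{-Nn}$.
Take one point $\xi$ in each cube of generation $n$.
The corresponding balls have bounded overlap, so for $s\geq0$,
$$
\int_{\oB_d\setminus K}z_E^p\,d(x,K)^{-s}\dd x\geq c(d,p)\big(JL^{s-d}e^{-N}\big)^n\geq c(d,p)\big(L^{s-3}P^{-1}e^{-N}\big)^n .
$$
This is unbounded in $n$ if $(s-3)\log L>\log P+N$. Remark \ref{local} finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec6}

Put $\ell=\log(1/\delta)$. We use the classical asymptotics
\begin{equation}\label{lambda}
\lambda_\delta\lesssim\delta^{d-3}\quad(d\geq4),\qquad\lambda_\delta\,\ell\to\tfrac12\quad(d=3).
\end{equation}
To check them, recall that $\lambda_\delta(\lambda_\delta+d-2)$ is the first Dirichlet eigenvalue of the part of $\bS^{d-1}$ where the polar angle $\vartheta$ exceeds $\delta$.
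The upper bounds follow from the test functions $\min\{1,\vartheta/\delta-1\}$ and $\min\{1,\log(\vartheta/\delta)/\ell\}$.
For $d=3$ the eigenvalue is at least $\frac12|\log\sin\frac\delta2|^{-1}$; see \cite[Proposition 6.3]{Seo}.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $p\geq2$.
By Lemma \ref{Dlemma}(2), Lemma \ref{DG} and Proposition \ref{known}(1), $\bG(p',s)$ holds for $2\leq s<p'+1$.
By \eqref{dual}, $\bG(p,s)$ holds for $1<s\leq2$.
Combining this with Lemmas \ref{DG} and \ref{GS}, we find:
\begin{equation}\label{criterion}
\text{if $\bD(p,s)$ holds for all $\Omega\in\cC_d(\delta)$, then }\gamma_d(p,\delta)\geq s-3 .
\end{equation}
Parts (2) and (3) of Lemma \ref{Dlemma}, with $p_1=2$, now give (1).

(2) Fix $\epsilon\in(0,1/4)$, and let $p_*=p_*(d,\epsilon)>p_0$ be large.

\textbf{Case 1.} $p\geq p_*$.
Apply Lemma \ref{Dlemma}(1) to the exponent $p_1=\epsilon p$, using case (2) of Theorem \ref{decay}.
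Lemma \ref{Dlemma}(3) and \eqref{criterion} then give
$$
\gamma_d(p,\delta)\geq\frac{\log(\epsilon p/A)}{\log(2A/\delta)}+(1-\epsilon)p\lambda_\delta,\qquad A=A(d).
$$
For the upper bound put $L=\cot\delta$.
Use Theorem \ref{largep} if $p\log p\leq L^{d-3}$, and \eqref{conefail} otherwise. In both situations
$$
\gamma_d(p,\delta)\leq\frac{\log(p\log p)+N_2}{\log L}+p\lambda_\delta .
$$
If $p_*$ is large and $\delta$ is small, the ratio of each of these bounds to $\log(p-1)/\ell+(p-2)\lambda_\delta$ lies in $[1-2\epsilon,1+2\epsilon]$, for all $p\geq p_*$.

\textbf{Case 2.} $p_0\leq p\leq p_*$.
By \eqref{lambda}, the term $(p-2)\lambda_\delta$ is $o(1/\ell)$, uniformly in $p$.
Choose $p_0<p_1<\dots<p_m=p_*$ with $\log(p_{i+1}-1)\leq(1+\epsilon)\log(p_i-1)$, and let $p\in[p_i,p_{i+1}]$.
For the lower bound, use Lemma \ref{Dlemma}(1) at $p_i$, with case (1) of Theorem \ref{decay} and $q$ close to $1/(p_i-1)$; then apply Lemma \ref{Dlemma}(3) and \eqref{criterion}.
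For the upper bound, use Theorem \ref{example} at $p_{i+1}$.
For small $\delta$ we get
$$
(1-\epsilon)\log(p_i-1)\leq\gamma_d(p,\delta)\,\ell\leq(1+\epsilon)\log(p_{i+1}-1).
$$
Since $\epsilon$ is arbitrary, \eqref{formula} follows.

(3) The lower bound $\log(p-1)-o(1)$ is obtained as in Case 2, because Theorem \ref{decay} holds for $d=3$.
The other two bounds follow from (1), \eqref{conefail} and \eqref{lambda}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jk}]
By duality it suffices to consider $p\geq2$.
By Proposition \ref{known}(5), the isomorphism follows from Statement \ref{st} $(\Omega,p,d-p)$ with $n=-1$.
For $2\leq p\leq3$, this statement is contained in Theorem \ref{main}(1).

Fix $\epsilon>0$, and let $\delta$ be small.
By Lemma \ref{Dlemma}(1), $\bD(3,s)$ holds with $s=3+(\log2-\epsilon)/\ell$, and hence so does $\bD(p,s)$ for all $p\geq3$.
By \eqref{criterion}, the isomorphism holds for $3\leq p<s$.

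Conversely, suppose that $p\geq2$ and that $(p,p)$ fails for $L$.
Then $G_\Omega f\notin H^1_{p,d-p}=\mathring W^1_p(\Omega)$.
Since solutions in $\mathring W^1_2(\Omega)$ are unique, $\Delta u=f$ has no solution in $\mathring W^1_p(\Omega)$.
If $d\geq4$, apply Theorem \ref{example} with exponent $3+\epsilon$, and then decrease the exponent.
This shows that $(p,p)$ fails for $p=3+(\log(2+\epsilon)+\epsilon)/\log L$ when $L$ is large.
If $d=3$, then by \eqref{conefail} and \eqref{lambda} it fails for
$p=3/(1-\lambda_\delta)=3+(3/2+o(1))/\log L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
For $2\leq s<p+1$, $\bG(p,s)$ was obtained in the proof of Theorem \ref{main}(1).
By Lemma \ref{GS}, $\bG(p',s')$ holds for $2\leq s'<3+\gamma_d(p',\delta)$.
So \eqref{dual} gives $\bG(p,s)$ for $3-p-(p-1)\gamma_d(p',\delta)<s\leq2$.
It remains to apply Lemma \ref{GS} with $\theta=d-s$.
\end{proof}

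\end{document}
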